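\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\bN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Sing}{Sing}
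\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title[On the Hessian of smooth hypersurfaces]{On the Hessian of smooth hypersurfaces\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bricalli, Favale and Pirola proved that the Hessian of a smooth cubic hypersurface is reduced, and that it is singular exactly where the Hessian matrix has corank at least two. We extend this theorem to every degree $d\geq 3$: the multiplicity of the Hessian at a point is at most $d-2$ times the corank, and each component has multiplicity at most $d-2$. Both bounds are sharp. We then show that the log canonical threshold of the Hessian is at least $1/(6(d-2))$ in every dimension, which is optimal up to the factor $6$. For plane curves of any degree, and for cubics of any dimension, we obtain the optimal bound $1/(d-2)$.
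\end{abstract}

\maketitle

\section*{Introduction}

Let $f\in\bC[x_0,\dots,x_n]$, with $n\geq2$, be a form of degree $d\geq3$ such that $V(f)\subset\bP^n$ is smooth. The determinant $h_f$ of the Hessian matrix $H_f$ is then a non-zero form of degree $(n+1)(d-2)$. Its divisor $\cH_f$ is the Hessian hypersurface of $V(f)$, and it is stratified by the loci
$$\cD_k(f)=\{[p]\in\bP^n\ |\ \Rank(H_f(p))\leq k\}.$$
We ask how singular $\cH_f$ can be when nothing is assumed on $V(f)$ beyond smoothness.
\smallskip

For cubics, building on Adler's work on threefolds in \cite{AR}, Bricalli, Favale and Pirola obtained the following answer.

\begin{theorem*}[{\cite[Theorem A]{BFP1}}]
If $d=3$, then $\cH_f$ is reduced and $\Sing(\cH_f)=\cD_{n-1}(f)$.
\end{theorem*}

In \cite{BFP2} they showed that, for $d=3$ and $n\leq5$, the Hessian is normal unless $f$ is of Thom--Sebastiani type. These results rest on the symmetry $H_f(x)\cdot y=H_f(y)\cdot x$, which is special to cubics. For $d\geq4$ both conclusions of the theorem fail for the Fermat form, whose Hessian is $(x_0\cdots x_n)^{d-2}=0$. The closest result in arbitrary degree that we know of is due to Bricalli \cite[Theorem D]{Bri}: $\cH_f$ is never a cone, that is, all its points have multiplicity less than $(n+1)(d-2)$.
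\smallskip

Our first result says that, as far as multiplicities are concerned, nothing is worse than the Fermat form. We write $c(p)=\dim\Ker(H_f(p))$ for the corank.

\begin{thmA}[Multiplicities of the Hessian]
Let $V(f)\subset\bP^n$ be any smooth hypersurface of degree $d\geq3$. Then:
\begin{enumerate}[(a)]
\item $c(p)\leq\mult_{[p]}(\cH_f)\leq(d-2)\,c(p)$ for all $[p]\in\bP^n$;
\item $\mult_W(\cH_f)\leq(d-2)\codim(W)$ for every irreducible subvariety $W\subset\bP^n$; in particular, each component of $\cH_f$ has multiplicity at most $d-2$;
\item $\mult_{[p]}(\cH_f)\leq n(d-2)$, with equality if and only if, in suitable coordinates, $[p]=[1:0:\dots:0]$ and $f=x_0^d+g(x_1,\dots,x_n)$.
\end{enumerate}
\end{thmA}

For $d=3$, part (a) says that the multiplicity equals the corank, and (a) and (b) give back the theorem above.

Multiplicities alone give weak control of a singularity in high dimension. A finer measure is the log canonical threshold $\lct(\bP^n,\cH_f)$, the supremum of the numbers $s$ for which $|h_f|^{-2s}$ is locally integrable. The standard estimate by the inverse of the multiplicity yields only $1/(n(d-2))$. Our main result removes the dependence on $n$ and keeps the correct order in $d$.

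\begin{thmB}[Log canonical threshold of the Hessian]
For any smooth hypersurface $V(f)\subset\bP^n$ of degree $d\geq3$,
$$\lct(\bP^n,\cH_f)\ \geq\ \frac{1}{\min\{d-2,\,6\}}\cdot\frac1{d-2}.$$
\end{thmB}

The Fermat form has threshold $1/(d-2)$. So Theorem B is optimal for $d=3$, and optimal up to a factor of at most $6$ for all $n$ and $d$. As $d\to\infty$, the proof replaces $6$ by $\ee+o(1)$, uniformly in $n$, where $\ee$ is Euler's number. For curves the factor can be removed.

\begin{thmC}[The optimal bound for plane curves]
For any smooth plane curve $V(f)$ of degree $d\geq3$, one has $\lct(\bP^2,\cH_f)\geq1/(d-2)$. In particular, the Hessian of a smooth plane curve is GIT semistable.
\end{thmC}

We do not know whether the bound $1/(d-2)$ holds when $n\geq3$ and $d\geq4$. It would mean that $(\bP^n,\frac1{d-2}\cH_f)$ is a log Calabi--Yau pair. Since $\cH_f$ is the ramification divisor of the polar map, this is analogous to the problem studied by Luo and Meng \cite{LM} for iterates of endomorphisms of $\bP^n$.
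\medskip

The proofs are modelled on a classical argument of Gordan and Noether \cite{GN}. If $h_f$ vanishes identically, then $\nabla f$ is constant along affine spaces directed by $\Ker(H_f)$, and their points at infinity are singular for $V(f)$. We make this quantitative. If $h_f$ vanishes to high order along a valuation, then $\nabla f$ is constant to high order on a large part of such a space, and a B\'ezout-type count limits that order. The use of Smith normal forms to study thresholds of determinantal loci comes from Docampo \cite{Doc} and Bath--Musta\c t\u a \cite{BM}, who work with arcs. Our count by leading monomials is in the spirit of \cite{dFEM}.
\medskip

Section \ref{SEC:Not} fixes the notation and attaches three sequences of integers to a divisorial valuation. In Section \ref{SEC:Mult} we prove Theorem A and the case $d\leq8$ of Theorem B. Section \ref{SEC:Lct} completes the proof of Theorem B, and Section \ref{SEC:Curves} deals with Theorem C.

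\section{Hessians and valuations}\label{SEC:Not}

Throughout, $V(f)$ is smooth, and we set
$$N=n+1,\qquad m=d-2,\qquad \bV=\bC^N.$$
We denote by $D^jf(x)$ the symmetric $j$-linear form of the $j$-th derivatives of $f$ at $x$, so that $D^1f=\nabla f$ and $D^2f=H_f$. By smoothness and the Nullstellensatz, $\nabla f(y)\neq0$ for every non-zero vector $y$ with entries in an extension of $\bC$. In particular the homogeneous map $\nabla f:\bV\to\bV^*$ is finite. The next lemma is well known; for cubics see \cite{BFP2}.

\begin{lemma}\label{LEM:Corank}
\begin{enumerate}[(a)]
\item If $p\neq0$, then $p\notin\Ker(H_f(p))$, and $\nabla f(p)$ vanishes on $\Ker(H_f(p))$.
\item If $W\subset\bP^n$ is irreducible and $[p]\in W$ is general, then $c(p)\leq\codim(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Euler's relation $H_f(p)\cdot p=(d-1)\nabla f(p)\neq0$. For (b), the restriction of $\nabla f$ to the affine cone over $W$ is finite, hence an immersion at a general point $p$. So the tangent space to the cone at $p$ meets $\Ker(H_f(p))$ trivially.
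\end{proof}

By a \emph{divisorial field} $(L,v)$ we mean the function field $L$ of a normal complex variety, together with a positive rational multiple $v$ of the order of vanishing along a prime divisor. We write $\cO$ for the valuation ring and $\kappa$ for the residue field. An \emph{extension} is a divisorial field $(L',v')$ with $L\subseteq L'$ and $v'|_L=v$; its ring and residue field are $\cO'$ and $\kappa'$. Every finite extension of $L$ carries such a valuation.

If $M$ is a free $\cO$-module and $w\in L\otimes M$, then $v(w)$ denotes the least valuation of the coordinates of $w$ in a basis of $M$. We call $w$ \emph{primitive} if $v(w)=0$. We apply this to vectors and covectors, using $\bV_\cO=\bV\otimes\cO$ and its dual. We also apply it to $1$-forms, using the $\cO$-module $\Omega_L^{\log}\subset\Omega_{L/\bC}$ generated by the forms $\dd g/g$ with $g\in L^*$. Thus
$$v(\dd g)\geq v(g)\qquad\text{for all }g\in L.$$

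\begin{lemma}\label{LEM:Log}
\begin{enumerate}[(a)]
\item Let $t\in L^*$ satisfy $v(t)>0$, and let $z_2,\dots,z_s$ be units whose residues form a transcendence basis of $\kappa$ over $\bC$. Then $\dd t/t,\dd z_2/z_2,\dots,\dd z_s/z_s$ is a basis of $\Omega_L^{\log}$.
\item For any extension $(L',v')$, the module $\cO'\otimes\Omega_L^{\log}$ is a direct summand of $\Omega_{L'}^{\log}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer. In characteristic zero, $\Omega_{\cO/\bC}$ is free on $\dd\pi,\dd z_2,\dots,\dd z_s$. Every element of $L^*$ is a unit times a power of $\pi$, so (a) holds for $t=\pi$. If $t=u\pi^l$ with $u$ a unit, the coefficient of $\dd\pi/\pi$ in $\dd t/t$ is congruent to $l\neq0$ modulo $\pi$. This proves (a). For (b), complete the residues of the $z_i$ to a transcendence basis of $\kappa'$ and apply (a) to $L'$.
\end{proof}

Now let $E$ be a prime divisor on a smooth variety $Y$ with a birational morphism $Y\to\bV$. Take $L=\bC(\bV)$ and $v=\ord_E$, and let $t$ be a uniformizer. The log discrepancy of $E$ is $A(E)=1+\ord_E(K_{Y/\bV})$. If $v(h_f)\leq C\cdot A(E)$ for all such $E$, then $(\bV,\frac1C\operatorname{div}(h_f))$ is log canonical. As $\bV\setminus\{0\}\to\bP^n$ is smooth and surjective, this gives $\lct(\bP^n,\cH_f)\geq1/C$ (see \cite[Section 8]{Kol}).

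Let $x\in\bV_\cO$ be the vector of the coordinate functions. By the Smith normal form, there are bases $\varepsilon_1,\dots,\varepsilon_N$ of $\bV_\cO$ and $\omega_1,\dots,\omega_N$ of $\Omega_L^{\log}$ such that
\begin{equation}\label{EQ:dx}
\dd x=\sum_{i=1}^N t^{a_i}\,\varepsilon_i\otimes\omega_i,\qquad a_1\geq\dots\geq a_N\geq0.
\end{equation}
Similarly, let $\lambda_1\geq\dots\geq\lambda_N$ and $b_1\geq\dots\geq b_N$ be the exponents in the Smith normal forms of
$$H_f(x):\bV_\cO\to\bV_\cO^*\qquad\text{and}\qquad\bV_\cO\to\Omega_L^{\log},\quad y\mapsto H_f(x)(y,\dd x),$$
respectively. Taking determinants, we find
\begin{equation}\label{EQ:Sums}
\sum_i a_i=A(E),\qquad\sum_k\lambda_k=v(h_f),\qquad\sum_k b_k=v(h_f)+A(E).
\end{equation}

\begin{lemma}\label{LEM:Covector}
Let $(L',v')$ be an extension, and let $\xi\in\bV^*\otimes L'$ vanish on $\varepsilon_1,\dots,\varepsilon_{i-1}$. Then $v'(\xi)\geq v'(\xi(\dd x))-a_i$.
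\end{lemma}

\begin{proof}
By \eqref{EQ:dx} and Lemma \ref{LEM:Log}(b), we have $v'(\xi(\dd x))=\min_{l\geq i}\{a_l+v'(\xi(\varepsilon_l))\}\leq a_i+v'(\xi)$.
\end{proof}

\section{Multiplicities of the Hessian hypersurface}\label{SEC:Mult}

For a vector $y$ with entries in an extension of $L$, consider the covectors
$$\theta_j(y)=D^jf(x)(y,\dots,y,\,\cdot\,),\qquad 2\leq j\leq d.$$
They link the Hessian to the gradient, since $\theta_2(y)=H_f(x)\cdot y$ and $\theta_d(y)=(d-1)!\,\nabla f(y)$. The Leibniz rule gives
\begin{equation}\label{EQ:Rec}
\theta_{j+1}(y)(\dd x)=\dd\big(\theta_j(y)(y)\big)-j\,\theta_j(y)(\dd y).
\end{equation}

\begin{proposition}\label{PROP:Weyl}
For all $1\leq k\leq N$ one has $\lambda_k\leq m\,a_{\lceil k/m\rceil}$.
\end{proposition}

\begin{proof}
Set $i=\lceil k/m\rceil$. Let $M_k\subseteq\bV_\cO$ be a direct summand of rank $k$ that $H_f(x)$ maps into $t^{\lambda_k}\bV_\cO^*$. The conditions
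$$\theta_j(y)(\varepsilon_l)=0\qquad(3\leq j\leq d,\quad 1\leq l<i)$$
are $m(i-1)\leq k-1$ homogeneous equations in $y$. So they have a non-zero solution $y\in L'\otimes M_k$ for some finite extension $(L',v')$. We rescale $y$ to be primitive.

Since $v'(\dd y)\geq0$, the right-hand side of \eqref{EQ:Rec} has valuation at least $v'(\theta_j(y))$. Lemma \ref{LEM:Covector} then yields
\begin{equation}\label{EQ:Step}
v'(\theta_{j+1}(y))\geq v'(\theta_j(y))-a_i,\qquad 2\leq j<d.
\end{equation}
We have $v'(\theta_2(y))\geq\lambda_k$. On the other hand $v'(\theta_d(y))=0$, because the residue of $y$ is non-zero and $V(f)$ is smooth. Adding the $m$ inequalities \eqref{EQ:Step} gives the claim.
\end{proof}

Summing over $k$ and using \eqref{EQ:Sums}, we get a first bound which does not depend on $n$.

\begin{corollary}\label{COR:Quadratic}
One has $v(h_f)\leq m^2A(E)$ for all $E$, so $\lct(\bP^n,\cH_f)\geq1/(d-2)^2$.
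\end{corollary}

\begin{proof}[Proof of Theorem A]
\textbf{(a)} Let $E$ be the exceptional divisor of the blow-up of $\bV$ at $p$, so that $v(h_f)=\mult_{[p]}(\cH_f)$. Writing $x-p=t\,(1,z_2,\dots,z_N)$, we see that $a_1=\dots=a_N=1$. Hence $\lambda_k\leq m$ for all $k$, by Proposition \ref{PROP:Weyl}. Since $H_f(x)\equiv H_f(p)$ modulo $t$, exactly $c(p)$ of the integers $\lambda_k$ are positive. Their sum is $v(h_f)$, and (a) follows.
\smallskip

\textbf{(b)} Apply (a) and Lemma \ref{LEM:Corank}(b) at a general point of $W$.
\smallskip

\textbf{(c)} The inequality is a special case of (b). If equality holds, then $c(p)=n$ and $\lambda_1=\dots=\lambda_n=m$. The module $M_n$ reduces modulo $t$ to $K\otimes\kappa$, where $K=\Ker(H_f(p))$. With $i=1$ no equations are needed for \eqref{EQ:Step}, so every primitive $y\in M_n$ satisfies $v(\theta_j(y))\geq d-j$. Reducing modulo $t$, we get
$$D^jf(p)(y,\dots,y)=0\qquad\text{for all }y\in K\text{ and }2\leq j<d.$$
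By Lemma \ref{LEM:Corank}(a), the same holds for $j=1$, and $\bV=\bC p\oplus K$. Taylor's formula now reads $f(sp+y)=s^df(p)+f(y)$ for $y\in K$. Here $f(p)\neq0$ by smoothness, so $f$ has the stated form.

Conversely, if $f=x_0^d+g$, then $h_f$ is proportional to $x_0^mh_g$, which has multiplicity $nm$ at $[1:0:\dots:0]$.
\end{proof}

\begin{example}\label{EX:Fermat}
For the Fermat form, $h_f$ is proportional to $(x_0\cdots x_n)^{d-2}$. A point with exactly $c$ vanishing coordinates has corank $c$ and multiplicity $(d-2)c$. So the upper bounds in Theorem A are attained for every $d$, $n$ and $c\leq n$. Moreover $\lct(\bP^n,\cH_f)=1/(d-2)$.
\end{example}

\section{The log canonical threshold}\label{SEC:Lct}

In Proposition \ref{PROP:Weyl}, discarding one direction $\varepsilon_l$ costs $m$ equations. This is why Corollary \ref{COR:Quadratic} is quadratic in $d$. We now compare $\nabla f$ at two nearby points, which reduces the cost to one equation per direction. The goal is the following inequality, for any divisor $E$ as in Section \ref{SEC:Not}.

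\begin{theorem}\label{THM:Key}
For all $1\leq r\leq k\leq N$ one has
$$b_k\leq a_{k-r+1}+(d-1)^{k/r}\,(a_1\cdots a_r)^{1/r}.$$
\end{theorem}

We fix $r$ and $k$, and a basis $u_1,\dots,u_N$ of $\bV_\cO$ such that $v(H_f(x)(u_l,\dd x))=b_l$ for all $l$. We set $U=\cO u_1\oplus\dots\oplus\cO u_k$.

\subsection{Approximate fibres of the polar map}
Part (a) of the next proposition says that $x+y$ and $x$ have nearly the same image under $\nabla f$. Part (b) says that $y$ moves in an $r$-dimensional family of controlled size.

\begin{proposition}\label{PROP:Leaf}
There are an extension $(L',v')$ and a vector $y\in\cO'\otimes U$ such that:
\begin{enumerate}[(a)]
\item $v'(\nabla f(x+y)-\nabla f(x))\geq b_k-a_{k-r+1}$;
\item there are $L$-linear derivations $\delta_1,\dots,\delta_r$ of $L'$, with $v'(\delta_ig)\geq v'(g)$ for all $g\in L'$, such that $\delta_iy=\varpi_i\eta_i$. Here $\varpi_i\in\cO'$ satisfies $v'(\varpi_i)\leq a_i$, and $\eta_1,\dots,\eta_r$ is part of a basis of $\cO'\otimes U$.
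\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $Y$ so that $t$ is regular on $Y$ and its divisor is $E$, with $E$ smooth. Consider the logarithmic product (as used, for instance, in \cite{KS})
$$Y^{(2)}=\{(p_1,p_2,u)\in Y\times Y\times\bC^*\ |\ t(p_2)=u\,t(p_1)\}.$$
It is smooth of dimension $2N$ and contains $Y$ via $\Delta(p)=(p,p,1)$. Let $R$ be its local ring at the generic point of $\Delta(E)$. The ideal $I\subset R$ of $\Delta(Y)$ is prime of height $N$, and $R/I=\cO$.

The projections give two local homomorphisms $\iota_1,\iota_2:\cO\to R$, both of which are sections of $R\to R/I$. We regard $\iota_1$ as an inclusion, and we denote images under $\iota_2$ by a tilde. Thus $\tilde t=ut$, with $u$ a unit. Set
$$y=\tilde x-x,\qquad\Psi=\nabla f(\tilde x)-\nabla f(x),\qquad G=f(\tilde x)-f(x)-\nabla f(x)(y).$$
All their entries lie in $I$. Write $y=\sum_l y_lu_l$, and consider the $N-r$ elements
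\begin{equation}\label{EQ:Cut}
y_{k+1},\dots,y_N,\qquad\Psi(\tilde\varepsilon_1),\dots,\Psi(\tilde\varepsilon_{k-r})
\end{equation}
of $I$. By Krull's theorem, and because $R$ is regular, they lie in a prime $\fp\subset I$ of height exactly $N-r$. Let $L'$ be the fraction field of $R/\fp$. It has transcendence degree $N+r$ over $\bC$, and both $\iota_1$ and $\iota_2$ embed $L$ in $L'$.

In the normalization of $R/\fp$, choose a prime over $I/\fp$ and a maximal ideal containing it. Let $S$ be the localization at this maximal ideal, and let $J\subset S$ be the chosen prime. Then $S$ is a normal local domain, $G\in J$ and $\tilde t\notin J$.

Each of the finitely many minimal primes $\fq$ of $tS=\tilde tS$ defines a divisorial valuation $v_\fq$ of $L'$, which we normalize by $v_\fq(t)=1$. It makes $L'$ an extension of $(L,v)$ through both $\iota_1$ and $\iota_2$. Given $\fq$, we write $\Omega_1$ and $\Omega_2$ for the two resulting direct summands of $\Omega_{L'}^{\log}$. Differentiating $G$, we get
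\begin{equation}\label{EQ:dG}
\dd G=\Psi(\dd\tilde x)-\alpha,\qquad\text{where }\alpha=H_f(x)(y,\dd x).
\end{equation}
Since $y\in S\otimes U$, we have $v_\fq(\alpha)\geq b_k$ for every $\fq$.
\smallskip

\noindent\textbf{Claim}: $v_\fq(G)\geq b_k$ for every $\fq$.

Suppose not, and choose $\fq$ for which $v_\fq(G)$ is minimal. Write this minimum as $i/j<b_k$, with integers $i\geq0$ and $j>0$, and put $g=G^j/\tilde t^{\,i}$. Then $g$ has no pole at any height one prime of $S$, so $g\in S$. Moreover $g\notin\fq$. From $\tilde t^{\,i}g\in J$ we get $g\in J$.

So the class of $g$ in the local domain $S/\fq$ is neither zero nor a unit. This domain contains the field $\iota_2(\kappa)$, and a non-zero element algebraic over a subfield is a unit. Hence the class of $g$ is transcendental over $\iota_2(\kappa)$. By Lemma \ref{LEM:Log}(a), the form $\dd g/g$ is not congruent to an element of $\Omega_2$ modulo forms of positive valuation.

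However, \eqref{EQ:dG} gives
$$\frac{\dd g}{g}+j\,\frac{\alpha}{G}=j\,\frac{\Psi(\dd\tilde x)}{G}-i\,\frac{\dd\tilde t}{\tilde t},\qquad\text{with }v_\fq(\alpha/G)>0.$$
The left-hand side lies in $\Omega_{L'}^{\log}$ and the right-hand side lies in $L'\otimes\Omega_2$. As $\Omega_2$ is a direct summand, both lie in $\Omega_2$. This contradiction proves the claim.
\smallskip

Now fix any $\fq$ and set $v'=v_\fq$.
\smallskip

\noindent\textbf{(a)} By the claim and \eqref{EQ:dG}, we have $v'(\Psi(\dd\tilde x))\geq b_k$. By \eqref{EQ:Cut}, $\Psi$ vanishes on $\tilde\varepsilon_1,\dots,\tilde\varepsilon_{k-r}$. Lemma \ref{LEM:Covector}, applied through $\iota_2$, gives $v'(\Psi)\geq b_k-a_{k-r+1}$.
\smallskip

\noindent\textbf{(b)} The ring $R$ is a localization of the algebra generated by $\iota_1(\cO)$, $\iota_2(\cO)$ and $u$, and normalization is finite. So $\kappa'$ is algebraic over the field generated by $\iota_1(\kappa)$, $\iota_2(\kappa)$ and the residue of $u$. We may therefore choose a transcendence basis of $\kappa'$ among these elements. Since $\dd u/u=\dd\tilde t/\tilde t-\dd t/t$, Lemma \ref{LEM:Log}(a) gives
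\begin{equation}\label{EQ:Span}
\Omega_{L'}^{\log}=\Omega_1+\Omega_2.
\end{equation}

Let $\cT$ be the dual of $\Omega_{L'}^{\log}/\Omega_1$. It is a free $\cO'$-module of rank $r$, consisting of $L$-linear derivations $\delta$ with $v'(\delta g)\geq v'(g)$. For $\delta\in\cT$ we have $\delta y\in\cO'\otimes U$ and, by \eqref{EQ:dx},
\begin{equation}\label{EQ:deltay}
\delta y=\delta\tilde x=\sum_{l=1}^N\tilde t^{\,a_l}\langle\delta,\tilde\omega_l\rangle\,\tilde\varepsilon_l.
\end{equation}
If $\delta$ is primitive, then some $\langle\delta,\tilde\omega_l\rangle$ is a unit, by \eqref{EQ:Span}. In particular $\delta\mapsto\delta y$ is injective. Its Smith normal form provides $\delta_i$, $\eta_i$ and $\varpi_i$, with $v'(\varpi_1)\geq\dots\geq v'(\varpi_r)$.

It remains to bound $v'(\varpi_i)$. The span of $\delta_1,\dots,\delta_i$ contains a primitive $\delta$ with $\langle\delta,\tilde\omega_l\rangle=0$ for all $l<i$. Then $\langle\delta,\tilde\omega_l\rangle$ is a unit for some $l\geq i$, and \eqref{EQ:deltay} gives $v'(\varpi_i)\leq v'(\delta y)\leq a_l\leq a_i$.
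\end{proof}

\subsection{A B\'ezout-type count}

\begin{proof}[Proof of Theorem \ref{THM:Key}]
Set $\rho=b_k-a_{k-r+1}$. We may assume $\rho>0$. Take $L'$ and $y$ as in Proposition \ref{PROP:Leaf}, and identify $U$ with $\cO^k$ by means of $u_1,\dots,u_k$. Let $T=(T_1,\dots,T_k)$ be variables. On $L'[T]$ consider the Gauss valuation centred at $y$,
$$w(g)=\min_{\gamma\in\bN^k}\big\{v'((\partial^\gamma g)(y))+\rho|\gamma|\big\}.$$
It extends $v'$ and is non-negative on $\cO[T]$. For a positive integer $M$, let $\ell(M)$ be the length of the $\cO$-module $\cO[T]/\fb_M$, where
$$\fb_M=\{g\in\cO[T]\ |\ w(g)\geq M\}.$$
We will bound $\ell(M)$ from both sides. We write $s_+=\max\{s,0\}$ and use that, for $c_1,\dots,c_k>0$, comparison with an integral gives
\begin{equation}\label{EQ:Simplex}
\sum_{\gamma\in\bN^k}\Big(M-\sum_l c_l\gamma_l\Big)_+=\frac{M^{k+1}}{(k+1)!\,c_1\cdots c_k}+O(M^k).
\end{equation}

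\noindent\textbf{Upper bound.}
The entries of $\nabla f(x+\sum T_lu_l)-\nabla f(x)$ are polynomials in $\cO[T]$ of degree at most $d-1$. By Proposition \ref{PROP:Leaf}(a), they satisfy $w\geq\rho$. Their parts of degree $d-1$ are the entries of $\nabla f(\sum T_lu_l)$. Modulo $t$, these have no common non-trivial zero over $\bar\kappa$, by the smoothness of $V(f)$. The same properties hold for $k$ general $\bC$-linear combinations $P_1,\dots,P_k$ of the entries.

The reductions of the leading forms of the $P_l$ are thus a regular sequence. So $\kappa[T]$ is generated by $(d-1)^k$ monomials $g_j$ as a module over the algebra they generate. By Nakayama's lemma in each degree, followed by induction on the degree, the products $g_jP^\beta$ with $\beta\in\bN^k$ span $\cO[T]$ over $\cO$. The class of $g_jP^\beta$ modulo $\fb_M$ generates a module of length at most $\lceil(M-\rho|\beta|)_+\rceil$. Hence
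\begin{equation}\label{EQ:Upper}
\ell(M)\leq\frac{(d-1)^k\,M^{k+1}}{(k+1)!\,\rho^k}+O(M^k).
\end{equation}

\noindent\textbf{Lower bound.}
For $\eta\in(\cO')^k$, let $\partial_\eta$ be the derivative of $L'[T]$ in the direction $\eta$. We say that $\eta$ has \emph{cost at most $c$} if
$$w(\partial_\eta g)\geq w(g)-c\qquad\text{for all }g\in\cO[T].$$
The vectors of cost at most $c$ form an $\cO'$-module. By the definition of $w$, every vector has cost at most $\rho$. The vector $\eta_i$ has cost at most $a_i$. Indeed, $\delta_i$ kills the coefficients of $g$, so
$$\varpi_i\cdot(\partial^\gamma\partial_{\eta_i}g)(y)=\delta_i\big((\partial^\gamma g)(y)\big),$$
and $\delta_i$ does not decrease $v'$.

Completing $\eta_1,\dots,\eta_r$ to a basis and reordering, we obtain a basis $\zeta_1,\dots,\zeta_k$ of $(\cO')^k$ in which $\zeta_l$ has cost at most $c_l$, where
$$c_1\geq\dots\geq c_k\geq0\qquad\text{and}\qquad c_1\cdots c_k=\rho^{k-r}a_1\cdots a_r.$$
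Some coordinate of $\zeta_k$ is a unit. Renumbering the variables and rescaling, we may assume that its $k$-th coordinate is $1$. Subtracting multiples of $\zeta_k$ from the other $\zeta_l$ clears their $k$-th coordinates. This preserves the bounds on the costs, because $c_l\geq c_k$. Continuing in this way, we may assume that the $l$-th coordinate of $\zeta_l$ is $1$ and that the following ones vanish. Therefore
\begin{equation}\label{EQ:Triang}
w(\partial g/\partial T_l)\geq w(g)-c_l\qquad\text{for all }g\in\cO[T_l,\dots,T_k].
\end{equation}

Order the monomials lexicographically, with $T_1>\dots>T_k$, and let $g\in\fb_M$ have leading term $sT^\gamma$, with $s\in\cO$. Differentiate $g$ first $\gamma_1$ times in $T_1$, then $\gamma_2$ times in $T_2$, and so on. Inequality \eqref{EQ:Triang} applies at each step, and the final result is $\gamma!\,s$. Thus $v(s)\geq M-\sum c_l\gamma_l$.

Filtering the image in $\cO[T]/\fb_M$ of the span of any finite set of monomials by this order, we deduce
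\begin{equation}\label{EQ:Lower}
\ell(M)\geq\sum_{\gamma\in\bN^k}\Big(M-\sum_l c_l\gamma_l\Big)_+.
\end{equation}

Since $\ell(M)$ is finite, all the $c_l$ are positive. Letting $M\to\infty$ in \eqref{EQ:Simplex}, \eqref{EQ:Upper} and \eqref{EQ:Lower}, we get $\rho^k\leq(d-1)^kc_1\cdots c_k$. This means $\rho^r\leq(d-1)^ka_1\cdots a_r$, as required.
\end{proof}

\subsection{Summing the inequalities}

\begin{theorem}\label{THM:Linear}
For every integer $q\geq1$,
$$\frac1{\lct(\bP^n,\cH_f)}\leq q+\ee\Big(1+\frac1q\Big)(d-1)^{1+1/q}.$$
\end{theorem}

\begin{proof}
Fix $E$ and set $\mu_r=(a_1\cdots a_r)^{1/r}$. This sequence is non-increasing, and Carleman's inequality \cite[Theorem 334]{HLP} states that $\sum\mu_r\leq\ee\sum a_r$.

Write each $k\in\{1,\dots,N\}$ as $k=(q+1)s+l$, with $s\geq0$ and $1\leq l\leq q+1$. Apply Theorem \ref{THM:Key} with $r=qs+l$. Since $k/r\leq1+1/q$, we get
$$b_k\leq a_{s+1}+(d-1)^{1+1/q}\,\mu_{qs+l}.$$
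Now sum over $k$. Each $a_{s+1}$ occurs at most $q+1$ times. The terms with $l\leq q$ involve each $\mu_r$ at most once. For $l=q+1$ we have $\mu_{qs+q+1}\leq\frac1q(\mu_{qs+1}+\dots+\mu_{qs+q})$. By \eqref{EQ:Sums},
$$v(h_f)+A(E)\leq(q+1)A(E)+(d-1)^{1+1/q}\Big(1+\frac1q\Big)\ee\,A(E).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem B]
For $d\leq8$ this is Corollary \ref{COR:Quadratic}. For $d\geq9$, take $q=d-1$ in Theorem \ref{THM:Linear}. As $(d-1)^{1/(d-1)}\leq8^{1/8}<1.3$, we obtain
$$\frac1{\lct(\bP^n,\cH_f)}\leq d-1+1.3\,\ee\,d<4.54\,d-1<6(d-2).\qedhere$$
\end{proof}

The choice $q=\lceil\sqrt d\,\rceil$ gives the bound $(\ee+o(1))(d-2)$ mentioned in the Introduction.

\section{The Hessian of a smooth plane curve}\label{SEC:Curves}

In this section $n=2$. The threshold of a divisor at a point is at least the inverse of its multiplicity \cite[Lemma 8.10]{Kol}. So Theorem A gives the bound $1/m$ at the points of corank one, and only the points of corank two remain. At such a point the problem reduces to a function $F$ of two variables. We write $F_{ij}$ for its second derivatives and $h_F=F_{11}F_{22}-F_{12}^2$.

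\begin{lemma}\label{LEM:Local}
Let $c(p)=2$. After choosing coordinates with $p=(1,0,0)$ and rescaling $f$, we have $f(1,x_1,x_2)=1+g$, where $g$ has order at least $3$ at the origin. The germ $F=(1+g)^{1/d}-1$ has the following properties:
\begin{enumerate}[(a)]
\item $h_F$ is a local equation of $\cH_f$ at $[p]$;
\item for each non-zero $y\in\bC^2$ there is $j$, with $3\leq j\leq d$, such that $D^jF(0)(y,\dots,y,\,\cdot\,)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:Corank}(a), we may assume that $\Ker(H_f(p))=\{x_0=0\}$. Then $\nabla f(p)$ vanishes on this plane, so $f(p)\neq0$. This gives the first assertion.

\textbf{(a)} Near $p$, write $f=\Phi^d$, with $\Phi$ homogeneous of degree one and $\Phi(1,x_1,x_2)=1+F$. Then
$$H_f=d\,\Phi^{d-1}H_\Phi+d(d-1)\Phi^{d-2}\,\nabla\Phi\otimes\nabla\Phi,\qquad H_\Phi(x)\cdot x=0.$$
Let $e_0,e_1,e_2$ be the standard basis. At $x=(1,x_1,x_2)$, use the basis formed by $x$ and the vectors $e_i-(\partial_i\Phi/\Phi)\,x$ for $i=1,2$. In this basis $H_f$ is block diagonal, with blocks $d(d-1)\Phi^d$ and $d\,\Phi^{d-1}(F_{ij})$.

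\textbf{(b)} After a linear change of $x_1,x_2$, we may take $y=(0,1)$. Since $\nabla f(0,0,1)\neq0$, one of the monomials $x_0x_2^{d-1}$, $x_1x_2^{d-1}$, $x_2^d$ occurs in $f$. So $g$ is not in the ideal $(x_1^2,\,x_1x_2^d,\,x_2^{d+1})$. The same holds for $F$, which is $g$ times a unit, and this is the claim.
\end{proof}

\begin{lemma}\label{LEM:Weighted}
Let $P\in\bC[x_1,x_2]$ be non-zero, of order at least $2$, and homogeneous for the weights $(\sigma,1)$, with $\sigma>1$. If $h_P=0$, then $P$ is a scalar multiple of a power of $x_1$ or of $x_2$.
\end{lemma}

\begin{proof}
Let $x_1^ix_2^j$ be the monomial of $P$ with $j$ minimal. If $i=0$, it is the only monomial. If $i,j\geq1$, the term of $h_P$ of lowest order in $x_2$ is a non-zero multiple of $ij(1-i-j)x_1^{2i-2}x_2^{2j-2}$, so $h_P\neq0$.

Suppose that $j=0$ and that $P$ has another monomial $x_1^{i'}x_2^{j'}$, chosen with $j'$ minimal. Then $j'=\sigma(i-i')>1$. The order in $x_2$ of $P_{11}P_{22}$ is $j'-2$, while that of $P_{12}^2$ is at least $2j'-2$. Again $h_P\neq0$.
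\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F$ be as in Lemma \ref{LEM:Local}. By a theorem of Varchenko \cite[Theorem 6.40]{KSC}, the threshold of a plane curve germ $h=0$ is the infimum of $(\tau+1)/v(h)$. Here $v$ runs over the monomial valuations with weights $(\tau,1)$, for $\tau\geq1$ rational, in all analytic coordinate systems $(s_1,s_2)$. We fix such a $v$, and we have to prove that
\begin{equation}\label{EQ:Goal}
v(h_F)\leq m(\tau+1).
\end{equation}
For $\tau=1$ this follows from Theorem A, so let $\tau>1$. After a linear change of $x_1,x_2$, we may assume that $x_i$ is the linear part of $s_i$.

Set $\sigma=\min\{\tau,2\}$, and let $v_0$ be the monomial valuation with weights $(\sigma,1)$ in $(x_1,x_2)$. As $\sigma\leq2$, it is also the monomial valuation with these weights in $(s_1,s_2)$. Hence $v\leq(\tau/\sigma)\,v_0$ on holomorphic germs. Since $2\tau/\sigma\leq\tau+1$, inequality \eqref{EQ:Goal} holds whenever
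\begin{equation}\label{EQ:Goal0}
v_0(h_F)\leq2m.
\end{equation}

Let $P$ be the initial form of $F$ for $v_0$, and let $\nu=v_0(F)$. By Lemma \ref{LEM:Local}(b) with $y=(0,1)$, we have $\nu\leq\sigma+d-1$. By Lemma \ref{LEM:Weighted} there are three cases. In the last two we use the covectors $\theta_j(y)$ formed with $F$ in place of $f$, for vectors $y$ of meromorphic germs. They still satisfy \eqref{EQ:Rec}.
\smallskip

\noindent\textbf{Case (I)}: $h_P\neq0$. Then $v_0(h_F)=2\nu-2\sigma-2\leq2m$, which is \eqref{EQ:Goal0}.
\smallskip

\noindent\textbf{Case (II)}: $P$ is a multiple of a power of $x_1$. Then $v_0(F_{11})=\nu-2\sigma$ and $v_0(F_{12})>\nu-\sigma-1$. Let $\Lambda$ be the set of vectors $(y_1,y_2)$ with $v_0(y_1)\geq\sigma$ and $v_0(y_2)\geq1$. Over the valuation ring of $v_0$, it is spanned by the vectors $\delta x$ for $\delta=x_1\partial_1$ and $\delta=x_2\partial_2$. These two derivations do not decrease $v_0$, so they preserve $\Lambda$.

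The vector $y=x_2\,(-F_{12}/F_{11},\,1)$ belongs to $\Lambda$, and $\theta_2(y)=(0,\,x_2h_F/F_{11})$. So the values of $\theta_2(y)$ on $\Lambda$ have valuation at least
$$\mu=2+v_0(h_F)-\nu+2\sigma.$$
Evaluating \eqref{EQ:Rec} on $x_1\partial_1$ and $x_2\partial_2$, we see by induction that the same is true of $\theta_j(y)$ for all $j\geq2$.

The vector $y/x_2$ has residue $(0,1)$. By Lemma \ref{LEM:Local}(b), there is $j\leq d$ such that some entry of $\theta_j(y)$ has valuation $j-1$. Therefore $\mu\leq d-1+\sigma$, and
$$v_0(h_F)=\mu+\nu-2\sigma-2\leq2m.$$

\noindent\textbf{Case (III)}: $P$ is a multiple of $x_2^\nu$. Here we prove \eqref{EQ:Goal} directly. As $P$ is proportional to the initial form of $g$, we have $\nu\leq d$. The $v_0$-initial form of $F_{22}$ is a non-zero multiple of $x_2^{\nu-2}$, and that of $s_2$ is $x_2$. So $s_2^{\nu-2}$ occurs in the expansion of $F_{22}$ in $(s_1,s_2)$, and $v(F_{22})\leq m$.

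Let $\lambda_1\geq\lambda_2$ be the valuations of the elementary divisors of $(F_{ij})$ over the valuation ring of $v$. We have just shown that $\lambda_2\leq m$. Choose a primitive vector $y$ with $v(\theta_2(y))\geq\lambda_1$. The derivations $\partial_1$ and $\partial_2$ decrease $v$ by at most $\tau$, so \eqref{EQ:Rec} gives
$$v(\theta_j(y))\geq\lambda_1-(j-2)\tau.$$
By the Nullstellensatz, Lemma \ref{LEM:Local}(b) also applies to the residue of $y$. Hence $v(\theta_j(y))=0$ for some $j\leq d$, and $\lambda_1\leq m\tau$. Thus $v(h_F)=\lambda_1+\lambda_2\leq m(\tau+1)$.
\smallskip

This proves that $\lct(\bP^2,\cH_f)\geq1/m$. Semistability follows by a standard argument (compare \cite[Section 10]{Hac}). If $h_f$ were unstable, the Hilbert--Mumford criterion would give coordinates and integer weights $0=w_0\leq w_1\leq w_2$, not all zero, such that every monomial of $h_f$ has weight greater than $m(w_1+w_2)$. The corresponding monomial valuation on the chart $x_0\neq0$ has log discrepancy $w_1+w_2$, which contradicts the bound.
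\end{proof}

The inequality $\ord_E(\cH_f)\leq(d-2)A(E)$ is now established for all divisors $E$ over $\bP^n$ when $n=2$ or $d=3$. By Theorem A(b) it also holds, for all $n$ and $d$, when $E$ comes from blowing up the generic point of a subvariety. The general case remains open.

\begin{question}
Is the pair $(\bP^n,\frac1{d-2}\cH_f)$ log canonical for every smooth hypersurface $V(f)$ of degree $d\geq4$ in $\bP^n$, with $n\geq3$?
\end{question}

\end{document}
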